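\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Controllability of multi-layer heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the parabolic system
$\partial_t y=A\Delta y+M(t,x)y+\mathbf 1_\omega v$, in which every component
is controlled on an open set $\omega$. It is known to be null controllable for
all bounded $M$ when the Jordan blocks of $A$ have size at most four, and it
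was left open whether this restriction is needed. We show that it is. Once $A$
has a block of size five, there is a real continuous potential for which the
adjoint system has a time-periodic solution supported in an arbitrarily small
ball, so that null and approximate controllability both fail. For potentials
that are analytic in time and merely bounded in space, we prove null
controllability for blocks of any size.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article determines the diffusion matrices $A$ for which the system
\begin{equation}\label{e:control}
\partial_t y=A\Delta y+M(t,x)\,y+\mathbf 1_\omega v
\ \text{ in }(0,T)\times\Omega,\qquad y|_{\partial\Omega}=0,\qquad y(0)=y_0,
\end{equation}
can be steered to zero whatever the bounded matrix potential $M$. Here
$\Omega\subset\R^d$ is a bounded connected open set with smooth boundary,
$d\ge1$, and $\omega\subset\Omega$ is open and nonempty. The state $y$ and the
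control $v$ take values in $\R^N$. The matrix $A$ is real and constant, with
$A\zeta\cdot\zeta>0$ for all $\zeta\in\R^N\setminus\{0\}$. The system is
\emph{null controllable} if for each $y_0\in L^2$ some $v\in L^2$ gives
$y(T)=0$. It is \emph{approximately controllable} if for each $y_0$ the
reachable states $y(T)$ are dense in $L^2$. Two lines of work lead to this
question.

The first is control theory. For $N=1$, null controllability is due to Lebeau
and Robbiano \cite{LR} when $M=0$, and to Fursikov and Imanuvilov \cite{FI} for
bounded $M$. Since \eqref{e:control} has as many controls as equations, one
might expect the same for every $A$. Write $m(A)$ for the size of the largest
block in the complex Jordan form of $A$. Fern\'andez-Cara, Gonz\'alez-Burgos
and de Teresa \cite{FGT} proved that
\begin{equation}\label{e:FGT}
m(A)\le4\quad\Longrightarrow\quad
\text{\eqref{e:control} is null controllable for all $T>0$ and $M\in L^\infty$.}
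\end{equation}
Their proof adds up Carleman estimates along a Jordan chain, and it cannot
absorb the potential when the chain is longer. They suggested that the
restriction might be technical and left its removal open. Larger blocks have
been treated when $M$ is constant \cite{LZ} or analytic in both variables
\cite{EMZ}. To our knowledge, the case of a bounded potential with $m(A)\ge5$
has remained undecided.

The second is the multi-layer KPZ equation of Chandra, Erhard and Shen
\cite{CES}. Its diffusion matrix is lower triangular with all entries on and
below the diagonal equal to one, and so is similar to a single Jordan block.
Their analysis rests on the kernels
\begin{equation}\label{e:CES}
G_i=G*(\partial_x^2G)^{*i}=\partial_x^{2i}\,G^{*(i+1)},
\end{equation}
where $G$ is the heat kernel and $*$ is space-time convolution. The second
expression turns a chain of layers into derivatives of one scalar function. In
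\cite{CES} it serves to compute renormalisation constants. We use a similar
reduction (Lemma~\ref{lem:scalar}) to build solutions that no control can
detect.

Our first theorem answers the question of \cite{FGT}.

\begin{theorem}\label{thm:main}
Let $T>0$ and suppose that $\Omega\setminus\overline\omega\ne\emptyset$. The
following are equivalent.
\begin{enumerate}
\item[(a)] The system \eqref{e:control} is null controllable for every
$M\in L^\infty$.
\item[(b)] The system \eqref{e:control} is approximately controllable for
every $M\in L^\infty$.
\item[(c)] $m(A)\le4$.
\end{enumerate}
\end{theorem}

In particular, for the matrix of \cite{CES} the answer changes between four and
five layers. The sufficiency of (c) comes from \eqref{e:FGT}. Its necessity
comes from a failure of unique continuation.

\begin{theorem}\label{thm:local}
Suppose that $m(A)\ge5$, and let $B\subset\R^d$ be an open ball. There are a
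continuous $M:\R\times\R^d\to\R^{N\times N}$ and a smooth
$u:\R\times\R^d\to\R^N$ such that
\[
\partial_tu=A\Delta u+Mu,\qquad u(t,\cdot)\not\equiv0\quad\text{for every }t .
\]
Both are periodic in $t$ with the same period, and both vanish for $x$ outside
a compact subset of $B$. If $m(A)\ge8(r+1)$ for an integer $r\geq 1$, then $M$
can be taken of class $C^r$.
\end{theorem}

The potential we construct oscillates rapidly in time. Some irregularity in
time is unavoidable.

\begin{theorem}\label{thm:analytic}
Suppose that $t\mapsto M(t,\cdot)$ extends to a holomorphic map from a complex
neighbourhood of $[0,T]$ into $L^\infty(\Omega;\C^{N\times N})$. Then
\eqref{e:control} is null and approximately controllable, whatever the value
of $m(A)$. This applies in particular to every bounded $M$ that does not depend
on time.
\end{theorem}

The number four has a simple heuristic explanation. A solution with time
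frequency $k^2$ decays in space at a rate of order $k$. For a block of size $m$
this rate is a root of multiplicity $m$, and a bounded potential linking the
two ends of the chain splits it by $\mu\approx k^{1-2/m}$. One can therefore
pass from $k$ to $k+\mu$ over a distance $1/\mu$. The resulting law
$dk/dx\approx k^{2-4/m}$ reaches infinity at a finite distance exactly when
$m>4$.

Gluing modes of increasing frequency is a classical method, developed for
elliptic equations by Pli\'s \cite{Plis}; see also H\"ormander \cite{Hor} and
Meshkov \cite{Mes}. The threshold agrees with Protter's \cite{Pro}, by which
$\Delta^m$ tolerates perturbations of order up to $3m/2$, since ours has order
$2m-2$. Meshkov's example was brought into control theory in \cite{DZZ}, to
show that certain bounds on the cost of control are sharp. The main difficulty
here is that a real block of size five calls for a \emph{real} solution. Its
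dominant component then has zeros, and the other components are too small to
absorb the errors there. We overcome this by adding a third harmonic to each
mode (Section~\ref{sec:harmonic}).

We do not know whether, for some fixed block size, the potential in
Theorem~\ref{thm:local} can be made $C^\infty$. It would also be interesting to
find the least regularity in time under which Theorem~\ref{thm:analytic} holds.

\section{Notation and formulation}\label{sec:notation}

\emph{Notation.} The letters $c,C$ denote positive constants that may change
from line to line. In Sections~\ref{sec:notation}--\ref{sec:glue} they may
depend on $A$ and on the order of any derivative being estimated, but never on
the mode index $n$. We write $f\asymp g$ for $cg\le f\le Cg$, and
$\partial^\beta$ for a derivative in $(t,x)$.

Until the end of Section~\ref{sec:half} we take $x\in\R$ and $m=m(A)\ge5$. Let
$a$ be an eigenvalue of $A$ with a block of size $m$, so that $\Re a>0$. Choose
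linearly independent $e_1,\dots,e_m\in\C^N$, real if $a$ is real, with
\[
Ae_j=a(e_j+e_{j-1}),\qquad e_0=0 .
\]
If $a\notin\R$, the vectors $e_j$ and $\bar e_j$ together are linearly
independent. Hence, for $c_j\in\C$,
\begin{equation}\label{e:real}
\Big|\Re\sum_{j}c_je_j\Big|\asymp
\begin{cases}
\sum_j|\Re c_j|&\text{if }a\in\R,\\
\sum_j|c_j|&\text{if }a\notin\R.
\end{cases}
\end{equation}
Set $\cL=\partial_t-A\partial_x^2$ and $P=a^{-1}\partial_t-\partial_x^2$. To a
complex scalar function $w$ we attach the layers
\[
U_jw=\partial_x^{2(m-j)}P^{j-1}w,\qquad Uw=\sum_{j=1}^m(U_jw)\,e_j .
\]
For $a=1$ and $w=G^{*m}$, these are the kernels $G_{m-j}$ of \eqref{e:CES}.

\begin{lemma}\label{lem:scalar}
For smooth $w$ one has $\cL\Re Uw=\Re\big((aP^mw)\,e_m\big)$. At any point
where $aP^mw=-\sigma U_1w$ with $\sigma>0$, one has
$|\cL\Re Uw|\le C\sigma|\Re Uw|$.
\end{lemma}

\begin{proof}
We have $\cL(fe_j)=a(Pf)e_j-a(\partial_x^2f)e_{j-1}$, and
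$PU_jw=\partial_x^2U_{j+1}w$ for $j<m$. The sum over $j$ therefore telescopes
to $(aP^mw)e_m$. Since $A$ is real, we may take real parts. The second claim
follows from \eqref{e:real}.
\end{proof}

We shall need lower bounds on real parts. Fix $K\ge1$ and let $0<\delta\le1$.
Call $z\in\C$ \emph{admissible at scale $\delta$} if $|z|\le K\delta$ and
$\Im z\ge\delta/K$.

\begin{lemma}\label{lem:lower}
Let $z,z'$ be admissible at scale $\delta$, and let $f=\Re\sum_jc_je_j$. The
following hold with $c$ depending only on $A$ and $K$.
\begin{enumerate}
\item[(i)] If $c_2=zc_1$, then $|f|\ge c\,(|\Re c_1|+\delta|c_1|)$.
\item[(ii)] If $|z-z'|\ge\delta/K$ and $c_j=gz^{j-1}+g'(z')^{j-1}$ for all
$j$, then $|f|\ge c\,\delta^3(|g|+|g'|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases of \eqref{e:real} we have $|f|\ge c\sum_j|\Re c_j|$. For (i), use
$\Im z\,\Im c_1=\Re z\,\Re c_1-\Re c_2$. For (ii), the vector
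$(2\delta^{1-j}\Re c_j)_{j=1}^4$ is the image of $(g,g',\bar g,\bar g')$ under
the Vandermonde matrix with nodes $z/\delta$, $z'/\delta$, $\bar z/\delta$,
$\bar z'/\delta$. These nodes are bounded and mutually separated, so the
inverse matrix is bounded.
\end{proof}

\section{Construction of the modes}\label{sec:modes}

\subsection{Scales and exponential solutions}

Throughout, $n\ge n_0$ with $n_0$ large. Put
\[
\tau_n=n^4,\qquad \delta_n=n^{-6/7},\qquad \ell_n=n^{-15/14},
\]
\[
\sigma_n=\tau_n\delta_n^m,\qquad
\eta_n=(n^2\delta_n\ell_n)^{-1}=n^{-1/14}.
\]
Here $\tau_n$ is a time frequency, $\delta_n$ the relative splitting of the
decay rates, $\ell_n$ a length, and $\sigma_n$ the size of the potential. Note
that $n\delta_n\to\infty$ and $\sum_n\ell_n<\infty$. The hypothesis $m\ge5$
gives $\sigma_n\le n^{-2/7}$.

Let $\kappa$ be the square root of $i/a$ with $0<\arg\kappa<\pi/2$. For
$|z|\le1/2$ define
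\[
\xi_n(z)=\kappa n^2(1+z)^{-1/2},\qquad\text{so that}\qquad
i\tau_n/a-\xi_n(z)^2=z\,\xi_n(z)^2 .
\]
The exponential $E=\exp(i\tau_nt-\xi_n(z)x)$ then satisfies
\begin{equation}\label{e:exp}
U_jE=z^{j-1}U_1E,\qquad aP^mE=i\tau_n\frac{z^m}{1+z}\,U_1E .
\end{equation}
The next lemma gives two exponentials that feel the same real potential, and
of which the one with the higher frequency decays more slowly.

\begin{lemma}\label{lem:roots}
There are $z_n^-=\delta_n(e^{i\pi/(2m)}+o(1))$ and
$z_n^+=\delta_n(e^{5i\pi/(2m)}+o(1))$ such that
\[
i\tau_n\frac{(z_n^-)^m}{1+z_n^-}=-\sigma_{n-1},\qquad
i\tau_n\frac{(z_n^+)^m}{1+z_n^+}=-\sigma_n,
\]
and
\[
\gamma_n:=\Re\xi_n(z_n^+)-\Re\xi_{n+1}(z_{n+1}^-)\ge c\,n^2\delta_n .
\]
\end{lemma}

\begin{proof}
The map $\psi(z)=z(1+z)^{-1/m}$ is invertible near $0$, and $\psi'(0)=1$. Take
\[
z_n^-=\psi^{-1}\big((\sigma_{n-1}/\tau_n)^{1/m}e^{i\pi/(2m)}\big),\qquad
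z_n^+=\psi^{-1}\big(\delta_ne^{5i\pi/(2m)}\big).
\]
The $m$-th power of each phase is $i$, which gives the two equations. Since
$1/n=o(\delta_n)$, expanding $\xi_n$ yields
\[
\gamma_n=\tfrac12|\kappa|n^2\delta_n\Big(
\cos\big(\arg\kappa+\tfrac{\pi}{2m}\big)
-\cos\big(\arg\kappa+\tfrac{5\pi}{2m}\big)+o(1)\Big).
\]
Both angles lie in $(0,\pi)$, where the cosine is strictly decreasing.
\end{proof}

\subsection{Changing the decay rate}

Fix a smooth $\rho:\R\to[0,1]$ that vanishes on $(-\infty,\frac13]$ and equals
one on $[\frac23,\infty)$. Let $x_n=-5\sum_{j\ge n}\ell_j$, so that
$x_{n+1}=x_n+5\ell_n$ and $x_n\uparrow0$. Define
\[
z_n(x)=z_n^-+\rho\Big(\frac{x-x_n}{\ell_n}\Big)(z_n^+-z_n^-),\qquad
\nu_n(x)=\xi_n(z_n(x)),
\]
\[
W_n(t,x)=b_n\exp\Big(i\tau_nt-\int_{x_n}^x\nu_n(x')\,dx'\Big),\qquad
\Gamma_n(x)=\tau_n^{m-1}|W_n(t,x)| .
\]
The constants $b_n>0$ are chosen in Section~\ref{sec:half}. The values $z_n(x)$
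are admissible at scale $\delta_n$, with a fixed $K$, and $\Re\nu_n\ge cn^2$.

For a sequence of functions $f_n$ of $x$ alone, we write $f_n\in S(K_n)$ if
$|\partial_x^jf_n|\le C_jK_n\ell_n^{-j}$ on $\R$ for every $j\ge0$. In formulae,
$S(K_n)$ stands for some such function. For example, $z_n\in S(\delta_n)$ and
$\nu_n\in S(n^2)$.

\begin{lemma}\label{lem:mode}
Let $F_n=U_1W_n$. Then $F_n=g_nW_n$, where $g_n\in S(\tau_n^{m-1})$ and
$|g_n|\asymp\tau_n^{m-1}$. Moreover,
\[
U_jW_n=\big(z_n^{j-1}+S(\eta_n\delta_n^{j-1})\big)F_n,\qquad
aP^mW_n=V_nF_n,\qquad V_n\in S(\sigma_n).
\]
The function $V_n$ equals $-\sigma_{n-1}$ for $x\le x_n+\ell_n/3$, and
$-\sigma_n$ for $x\ge x_n+2\ell_n/3$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:symbol} with $Y=W_n$, $f=1$, $p=z_n\nu_n^2$ and
$\Lambda=\tau_n\delta_n$. It gives
\[
U_jW_n=\nu_n^{2m-2}\big(z_n^{j-1}+S(\eta_n\delta_n^{j-1})\big)W_n,\qquad
P^mW_n=S(\tau_n^m\delta_n^m)W_n .
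\]
In particular $g_n=\nu_n^{2m-2}(1+S(\eta_n))$, so
$1/g_n\in S(\tau_n^{1-m})$, and we may divide by $g_n$. Where $z_n$ is constant,
the value of $V_n$ is given by \eqref{e:exp} and Lemma~\ref{lem:roots}.
\end{proof}

\subsection{The third harmonic}\label{sec:harmonic}

When $a$ is real, $\Re(V_nF_n)$ need not vanish at the zeros of $\Re F_n$,
because $V_n$ is not real in the middle of $[x_n,x_n+\ell_n]$. We correct this
with a term of time frequency $3\tau_n$. If $a\notin\R$, set $R_n=0$. If
$a\in\R$, set
\[
p_n=3i\tau_n/a-(2\nu_n-\bar\nu_n)^2,\qquad
R_n=i\,a^{-1}p_n^{-m}\,(\Im V_n)\,F_n^2/\bar F_n .
\]
In this case $\kappa=(1+i)/\sqrt{2a}$ and
$(2\kappa-\bar\kappa)^2=(-4+3i)/a$. Therefore
\begin{equation}\label{e:nonres}
p_n=\tau_n\big(4/a+O(\delta_n)\big),\qquad p_n^{\pm1}\in S(\tau_n^{\pm1}),
\end{equation}
so the third harmonic is far from resonance. By Lemma~\ref{lem:mode}, $R_n$
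vanishes for $x$ outside $[x_n,x_n+\ell_n]$.

\begin{lemma}\label{lem:un}
The real function $u_n=\Re U(W_n+R_n)$ satisfies, on all of $\R^2$,
\[
|u_n|\ge c\,\delta_n\Gamma_n,\qquad |\cL u_n|\le C\sigma_n|u_n|,
\]
\[
|\partial^\beta u_n|\le C\tau_n^{|\beta|}\Gamma_n,\qquad
|\partial^\beta\cL u_n|\le C\sigma_n\tau_n^{|\beta|}\Gamma_n .
\]
\end{lemma}

\begin{proof}
We drop the index $n$. If $a\notin\R$, then $|u|\asymp|F|\asymp\Gamma$ by
\eqref{e:real} and Lemma~\ref{lem:mode}, and $\cL u=\Re(VFe_m)$. This gives the
first line.

Now let $a\in\R$. Put $Y=W^2/\bar W$, so that $|Y|=|W|$,
$\partial_tY=3i\tau Y$ and $\partial_xY=-(2\nu-\bar\nu)Y$. We have $R=fY$ with
$f\in S(\sigma\tau^{-1})$. By \eqref{e:nonres} and Lemma~\ref{lem:symbol} with
$\Lambda=\tau$,
\begin{equation}\label{e:R}
U_jR=S(\delta^m\tau^{m-1})Y,\qquad
aP^mR=i(\Im V)F^2/\bar F+S(\sigma\delta\eta\,\tau^{m-1})Y .
\end{equation}
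The ratio $U_2W/F=z+O(\eta\delta)$ is admissible at scale $\delta$. By
Lemma~\ref{lem:lower}(i), $|\Re UW|\ge c(|\Re F|+\delta\Gamma)$. As
$|UR|\le C\delta^m\Gamma$, we obtain for $n_0$ large
\begin{equation}\label{e:ulow}
|u|\ge c\,(|\Re F|+\delta\Gamma).
\end{equation}
Write $F=|F|e^{i\theta}$. The identity
$\sin\theta+\sin3\theta=2\sin2\theta\cos\theta$ gives
\[
\Re\big(VF+i(\Im V)F^2/\bar F\big)
=\big(\Re V-2\sin2\theta\,\Im V\big)\Re F .
\]
Together with Lemma~\ref{lem:scalar} and \eqref{e:R}, this shows that
$|\cL u|\le C\sigma(|\Re F|+\delta\Gamma)$. The first line now follows from
\eqref{e:ulow}.

In both cases, $u$ is the real part of a combination of $W$ and $W^2/\bar W$
with coefficients in $S(\tau^{m-1})$. The same holds for $\cL u$, with
coefficients in $S(\sigma\tau^{m-1})$. A derivative in $t$ costs a factor
$C\tau$, and one in $x$ costs $C(n^2+\ell^{-1})\le C\tau$. This proves the
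second line.
\end{proof}

\section{Compactly supported solutions}\label{sec:glue}

\subsection{Gluing the modes}\label{sec:half}

\begin{proposition}\label{prop:half}
There are a smooth $u:\R^2\to\R^N$ and a continuous
$M_1:\R^2\to\R^{N\times N}$, both $2\pi$-periodic in $t$, such that
$\cL u=M_1u$. The function $u$ has no zeros in $\{x<0\}$ and vanishes on
$\{x\ge0\}$. If $m\ge8(r+1)$, then $M_1\in C^r$.
\end{proposition}

\begin{proof}
Take $b_{n_0}=1$, and choose $b_{n+1}$ so that $\Gamma_{n+1}=\Gamma_n$ at
$x_n+3\ell_n$. Let
\[
\chi_n(x)=\rho\Big(\frac{x-x_{n-1}}{\ell_{n-1}}-1\Big)
\Big(1-\rho\Big(\frac{x-x_n}{\ell_n}-4\Big)\Big),
\]
omitting the first factor when $n=n_0$. For $x<0$ define, by a locally finite
sum,
\[
w=\sum_{n\ge n_0}\chi_n(W_n+R_n),\qquad u=\Re Uw .
\]
For $x\le x_{n_0}$ we have $u=u_{n_0}$, which has no zeros. On
$I_n=[x_n,x_{n+1}]$ we use the coordinate $s=(x-x_n)/\ell_n\in[0,5]$. Put
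$\Gamma=\Gamma_n$ for $s\le3$ and $\Gamma=\Gamma_{n+1}$ for $s\ge3$. We claim
that on $\R\times I_n$
\begin{gather}
|u|\ge c\,\delta_n^3\Gamma,\qquad|\cL u|\le C\sigma_n|u|,\label{e:claim1}\\
|\partial^\beta u|\le C\tau_n^{|\beta|}\Gamma,\qquad
|\partial^\beta\cL u|\le C\sigma_n\tau_n^{|\beta|}\Gamma .\label{e:claim2}
\end{gather}
For $1\le s\le5$ the terms $R_n$ and $R_{n+1}$ vanish, and $W_n$, $W_{n+1}$ are
pure exponentials with parameters $z_n^+$, $z_{n+1}^-$. There,
Lemma~\ref{lem:roots} gives
\begin{equation}\label{e:ratio}
\Gamma_{n+1}/\Gamma_n=\exp\big(\gamma_n\ell_n(s-3)\big),\qquad
\gamma_n\ell_n\ge c\,n^{1/14}.
\end{equation}

\emph{Case 1: $0\le s\le1$.} Here $u=u_n$, and Lemma~\ref{lem:un} applies.

\emph{Case 2: $1\le s\le2$ or $4\le s\le5$.} On the first interval,
$u=u_n+\Re U(\chi_{n+1}W_{n+1})$. On the second,
$u=u_{n+1}+\Re U(\chi_nW_n)$. By \eqref{e:ratio}, the last term and each of its
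derivatives is at most $Cn^Ce^{-cn^{1/14}}\Gamma$, which is smaller than
$\Gamma$ times any negative power of $n$. The first term is at least
$c\delta_n\Gamma$ in modulus. The claims follow from Lemma~\ref{lem:un} for
$n_0$ large.

\emph{Case 3: $2\le s\le4$.} Here $w=W_n+W_{n+1}$ and
$\Gamma=\max(\Gamma_n,\Gamma_{n+1})$, so \eqref{e:claim2} follows from
Lemma~\ref{lem:un}. Both modes solve $aP^mW=-\sigma_nU_1W$, and hence so does
$w$. Lemma~\ref{lem:scalar} gives $|\cL u|\le C\sigma_n|u|$. By \eqref{e:exp},
\[
U_jw=F_n\,(z_n^+)^{j-1}+F_{n+1}\,(z_{n+1}^-)^{j-1},
\]
and $|z_n^+-z_{n+1}^-|\ge c\delta_n$. Lemma~\ref{lem:lower}(ii) gives the lower
bound on $|u|$. This proves the claims.

The function $\Gamma$ is continuous on $[x_{n_0},0)$, and
$(\log\Gamma)'\le-cn^2$ almost everywhere on $I_n$. Since $n^2\ell_n\ge1$, we
get $\Gamma\le Ce^{-cn}$ on $I_n$. By \eqref{e:claim2}, every derivative of $u$
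tends to zero uniformly as $x\uparrow0$. Thus $u$ extends smoothly by zero.

Define $M_1=(\cL u)\,u^{\mathsf T}/|u|^2$ for $x<0$, and $M_1=0$ for $x\ge0$.
Then $\cL u=M_1u$, and $M_1$ is smooth for $x<0$. By \eqref{e:claim1},
$|M_1|\le C\sigma_n$ on $\R\times I_n$. Since $\sigma_n\to0$, $M_1$ is
continuous. The map $u\mapsto u/|u|^2$ is homogeneous of degree $-1$, so the
chain rule and \eqref{e:claim1}--\eqref{e:claim2} give
\[
|\partial^\beta M_1|\le C\sigma_n\delta_n^{-3}(\tau_n\delta_n^{-3})^{|\beta|}
=C\,n^{(46(|\beta|+1)-6m)/7}\qquad\text{on }\R\times I_n .
\]
If $m\ge8(r+1)$, this tends to zero for all $|\beta|\le r$, so $M_1\in C^r$.
Periodicity holds because every $\tau_n$ is an integer.
\end{proof}

\subsection{Failure of unique continuation and of controllability}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $u,M_1$ be as in Proposition~\ref{prop:half}. Choose a smooth
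$q:\R^d\to[1,\infty)$ with $q(x)=|x|$ for $|x|\ge2$ and $q(x)\le2$ for
$|x|\le2$. Put
\[
\tilde u(t,x)=q(x)^{-(d-1)/2}\,u(t,q(x)-4).
\]
This function is smooth, has no zeros for $|x|<4$, and vanishes for $|x|\ge4$.
For $|x|>2$, the formula for the radial Laplacian shows that
$\partial_t\tilde u-A\Delta\tilde u=M_{\rm out}\tilde u$, where
\[
M_{\rm out}(t,x)=M_1(t,|x|-4)+\frac{(d-1)(d-3)}{4|x|^2}\,A .
\]
For $|x|<4$, the same equation holds with the smooth matrix
\[
M_{\rm in}=(\partial_t\tilde u-A\Delta\tilde u)\,\tilde u^{\mathsf T}/|\tilde u|^2 .
\]
Combine $M_{\rm in}$ and $M_{\rm out}$ by a smooth partition of unity
subordinate to $\{|x|<3\}$ and $\{|x|>2\}$. Then multiply by a cutoff that
equals one on $\{|x|\le4\}$ and is supported in $\{|x|<5\}$. The resulting
potential $M$ has the regularity of $M_1$. Finally, if $x_0$ is the centre of
$B$ and $\lambda$ is large, the pair
\[
\tilde u\big(\lambda^2t,\lambda(x-x_0)\big),\qquad
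\lambda^2M\big(\lambda^2t,\lambda(x-x_0)\big)
\]
has all the required properties.
\end{proof}

Recall the adjoint system
\begin{equation}\label{e:adjoint}
-\partial_t\varphi=A^{\mathsf T}\Delta\varphi+M^{\mathsf T}\varphi,\qquad
\varphi|_{\partial\Omega}=0,\qquad\varphi(T)\in L^2 .
\end{equation}
By duality \cite{DR}, null controllability of \eqref{e:control} is equivalent
to the bound
$\|\varphi(0)\|_{L^2(\Omega)}\le C\|\varphi\|_{L^2((0,T)\times\omega)}$.
Approximate controllability is equivalent to the statement that only
$\varphi=0$ vanishes on $(0,T)\times\omega$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (c). Then (a) is \eqref{e:FGT}. Applying \eqref{e:FGT} on each interval
$(t,T)$ shows that a solution of \eqref{e:adjoint} which vanishes on
$(0,T)\times\omega$ has $\varphi(t)=0$ for all $t<T$. This gives (b).

Now assume $m(A)\ge5$, and note that $m(A^{\mathsf T})=m(A)$. Apply
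Theorem~\ref{thm:local} to $A^{\mathsf T}$ and a ball in
$\Omega\setminus\overline\omega$, obtaining $u$ and a potential $\tilde M$. Then
$\varphi(t)=u(-t)$ solves \eqref{e:adjoint} with
$M(t)=\tilde M(-t)^{\mathsf T}$, and it vanishes on $\omega$. For every control
$v$,
\begin{equation}\label{e:conserved}
\int_\Omega y(T)\cdot\varphi(T)\,dx=\int_\Omega y_0\cdot\varphi(0)\,dx .
\end{equation}
For $y_0=\varphi(0)$ the right side is positive, so $y(T)$ stays a fixed
distance away from zero. Both (a) and (b) fail.
\end{proof}

\begin{remark}
The function $\varphi$ vanishes near $\partial\Omega$, so \eqref{e:conserved}
persists if one also controls the whole boundary. It is periodic in time and
the same $M$ works for all $T$, so no choice of controls makes $y(t)$ tend to
zero as $t\to\infty$ when $y_0=\varphi(0)$.
\end{remark}

\section{Potentials analytic in time}

We now prove Theorem~\ref{thm:analytic}. The idea is to regard the system as an
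elliptic equation with source $\partial_tu$, in which the Jordan structure of
$A$ plays no role, and to control the source by Cauchy's estimate. The final
summation is the telescoping argument of Miller \cite{Mil}. It is also combined
with analyticity in \cite{EMZ}.

Write $\|\cdot\|$ and $\|\cdot\|_\omega$ for the norms of $L^2(\Omega)$ and
$L^2(\omega)$. In this section constants may depend on $A,M,\Omega,\omega,T$.
We use the global elliptic Carleman estimate of \cite{FI}; see also
\cite[Section~9.4]{TW}. After shifting and rescaling the weight, it states that
there are a continuous $\phi:\overline\Omega\to[0,1]$ and constants $s_0,C$ such
that
\begin{equation}\label{e:carleman}
\|e^{s\phi}f\|\le Cs^{-3/2}\|e^{s\phi}\Delta f\|+C\|e^{s\phi}f\|_\omega
\qquad\text{for } s\ge s_0,\ f\in H^2\cap H^1_0(\Omega).
\end{equation}
Reversing time in \eqref{e:adjoint} and renaming the matrices, we consider
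solutions of $\partial_tu=A\Delta u+Mu$ with Dirichlet conditions and
$u(0)\in L^2$.

\begin{lemma}\label{lem:step}
There are $h_0\in(0,1]$ and $K,C_1\ge1$ such that, for $0\le t_1\le h_0$,
$0<h\le h_0$ and $s\ge K/h^2$,
\[
\|u(t_1+h)\|\le e^{-s}\|u(t_1)\|+e^{C_1s}\int_{t_1}^{t_1+h}\|u(t)\|_\omega\,dt .
\]
\end{lemma}

\begin{proof}
Choose $\vartheta\in(0,\pi/2)$ such that $\Re(\zeta\,Af\cdot\bar f)\ge0$ for all
$f\in\C^N$ and $|\arg\zeta|\le\vartheta$. On this sector $e^{\zeta A\Delta}$ is
a holomorphic family of contractions of $L^2$. For $h_0$ small, Picard
iteration in
\[
u(t_1+\zeta)=e^{\zeta A\Delta}u(t_1)
+\zeta\int_0^1e^{(1-r)\zeta A\Delta}(Mu)(t_1+r\zeta)\,dr
\]
extends $u$ holomorphically to $|\arg\zeta|<\vartheta$, $0<|\zeta|<2h_0$, with
$\|u(t_1+\zeta)\|\le C\|u(t_1)\|$. The weak form of the equation persists by
analytic continuation. Hence $u(t)\in H^2\cap H_0^1$ and
$\Delta u=A^{-1}(\partial_tu-Mu)$ at these complex times. Insert this in
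\eqref{e:carleman} and absorb $Mu$. For large $s$ we get
\begin{equation}\label{e:absorbed}
\|e^{s\phi}u(t)\|\le C_0s^{-3/2}\|e^{s\phi}\partial_tu(t)\|
+C_0e^s\|u(t)\|_\omega .
\end{equation}

Let $t_2=t_1+h$ and $b=\frac14\sin\vartheta$. The disc $|t-t_2|\le3bh$ lies in
the domain of holomorphy. Put
\[
\Phi(r)=\sup_{|t-t_2|\le r}\|e^{s\phi}u(t)\|,\qquad
\Theta=\sup_{|t-t_2|\le bh}\|u(t)\|_\omega,\qquad
\varepsilon=e\,C_0s^{-3/2}.
\]
Cauchy's estimate and \eqref{e:absorbed} give
$\Phi(r)\le e^{-1}\Phi(r+\varepsilon)+C_0e^s\Theta$ whenever
$r+\varepsilon\le bh$. Iterating $J=\lfloor bh/\varepsilon\rfloor$ times,
\[
\|u(t_2)\|\le\Phi(0)\le Ce^{s-J}\|u(t_1)\|+2C_0e^s\Theta .
\]
For $s\ge K/h^2$ we have $J\ge c\sqrt K\,s-1$. If $K$ is large, the first term
is therefore at most $\frac12e^{-s}\|u(t_1)\|$. Lemma~\ref{lem:interp}, applied
to $\zeta\mapsto u(t_2+bh\zeta)|_\omega$, gives
\[
\Theta\le C\|u(t_1)\|^{1-\theta}
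\Big(h^{-1}\int_{t_1}^{t_2}\|u(t)\|_\omega\,dt\Big)^\theta .
\]
By Young's inequality and $h^{-1}\le\sqrt s$, the term $2C_0e^s\Theta$ is at
most $\frac12e^{-s}\|u(t_1)\|+e^{C_1s}\int_{t_1}^{t_2}\|u\|_\omega\,dt$ for a
suitable $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Let $0<T'\le\min(h_0,T)$ and $q=(1+1/C_1)^{-1/2}$. Put $t_j=T'q^j$ and
$s_j=K/(t_j-t_{j+1})^2$, so that $C_1s_{j+1}=(C_1+1)s_j$.
Lemma~\ref{lem:step} on $[t_{j+1},t_j]$ gives
\[
e^{-C_1s_j}\|u(t_j)\|-e^{-C_1s_{j+1}}\|u(t_{j+1})\|
\le\int_{t_{j+1}}^{t_j}\|u(t)\|_\omega\,dt .
\]
Summing over $j\ge0$, we obtain
\[
\|u(T')\|\le e^{C/(T')^2}\int_0^{T'}\|u(t)\|_\omega\,dt .
\]
Since $\|u(T)\|\le C\|u(T')\|$, null controllability follows by duality. If $u$
vanishes on $(0,T)\times\omega$, then $u(T')=0$ for all small $T'$, so
$u(0)=0$. This gives approximate controllability.
\end{proof}

\appendix

\section{Calculus for modulated exponentials}

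We use the notation of Section~\ref{sec:modes} and omit the index $n$.

\begin{lemma}\label{lem:symbol}
Suppose that $\partial_tY=i\lambda Y$ and $\partial_xY=-\nu Y$, where $\lambda$
is a constant and $\nu\in S(n^2)$. Suppose also that
$p:=i\lambda/a-\nu^2\in S(\Lambda)$, with $\tau\delta\le\Lambda\le\tau$. Put
$\varepsilon=\tau\delta\eta/\Lambda$. Then, for $f\in S(K)$ and fixed integers
$j,l\ge0$,
\[
\partial_x^{2l}P^j(fY)
=\big(\nu^{2l}p^jf+S(\varepsilon\,\tau^l\Lambda^jK)\big)Y .
\]
\end{lemma}

\begin{proof}
Direct differentiation gives
\[
\partial_x^2(fY)=(\nu^2f+r)Y,\qquad P(fY)=(pf-r)Y,\qquad
r=f''-2\nu f'-\nu'f .
\]
Since $\ell^{-1}\le n^2$ and $n^2\ell^{-1}=\tau\delta\eta$, we have
$r\in S(\varepsilon\Lambda K)$. Now use $S(K)S(K')\subset S(KK')$,
$\varepsilon\le1$ and $\Lambda\le\tau$, and induct first on $j$ and then on
$l$.
\end{proof}

\section{An interpolation inequality}

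The following is a standard consequence of the two-constants theorem.

\begin{lemma}\label{lem:interp}
There are absolute constants $C$ and $\theta\in(0,1)$ with the following
property. If $f$ is holomorphic on $\{|\zeta|<3\}$, with values in a Hilbert
space and $\|f\|\le B$, then
\[
\sup_{|\zeta|\le1}\|f(\zeta)\|
\le CB^{1-\theta}\Big(\int_{-1}^0\|f(t)\|\,dt\Big)^\theta .
\]
\end{lemma}

\begin{proof}
Take $B=1$, and let $\mu=\max_{[-1,0]}\|f\|\le1$. By Cauchy's estimate, $\|f\|$
is $1$-Lipschitz on $[-1,0]$. It is therefore at least $\mu/2$ on a subinterval
of length $\mu/2$, and so $\mu^2\le4\int_{-1}^0\|f\|\,dt$. The function
$\log\|f\|$ is subharmonic. It is at most $0$ on $\{|\zeta|=2\}$ and at most
$\log\mu$ on $[-1,0]$. The harmonic measure of this slit in
$\{|\zeta|<2\}\setminus[-1,0]$ is bounded below on the closed unit disc by some
$\theta_0\in(0,1)$. Hence $\|f\|\le\mu^{\theta_0}$ there, and we take
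$\theta=\theta_0/2$.
\end{proof}

\end{document}
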